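\documentclass[onecolumn]{IEEEtran}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{An Elementary Proof of the Sub-optimality of Marton's Inner Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Liu and Liu recently gave a computer-assisted proof that Marton's inner bound can be strictly smaller than the capacity region of a two-receiver discrete memoryless broadcast channel. We give a short proof of their theorem that can be checked by hand. Our channel has four inputs and two binary outputs. Pinsker's inequality and the power series of the binary entropy function show that its two-letter Marton sum-rate is more than twice its one-letter Marton sum-rate.
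\end{abstract}

\section{Introduction}

A two-receiver discrete memoryless broadcast channel $T(y,z|x)$ connects one sender to receivers $Y$ and $Z$. The sender has a message of rate $R_0$ for both receivers, and private messages of rates $R_1$ and $R_2$ for $Y$ and $Z$ respectively. Cover~\cite{Cover1972} asked which rate triples are achievable (see \cite[Chapters 5 and 8]{ElGamalKim} for the definitions), and the general answer is still unknown. The standard achievable region is due to Marton.

\begin{theorem}[Marton's inner bound, \cite{Marton1979}; see also {\cite[Chapter 8]{ElGamalKim}}]
\label{thm:marton}
Let $\mathcal M(T)$ be the set of non-negative triples $(R_0,R_1,R_2)$ such that
\begin{align*}
R_0&\le\min\{I(W;Y),I(W;Z)\},\\
R_0+R_1&\le I(U,W;Y),\\
R_0+R_2&\le I(V,W;Z),\\
R_0+R_1+R_2&\le\min\{I(W;Y),I(W;Z)\}+I(U;Y|W)+I(V;Z|W)-I(U;V|W)
\end{align*}
for some finite-valued $(U,V,W)$ with $(U,V,W)\to X\to(Y,Z)$. Every triple in $\mathcal M(T)$ is achievable on $T$.
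\end{theorem}

This region is optimal for many classes of channels, among them the degraded and the semi-deterministic ones~\cite{ElGamalKim}. Gohari and Anantharam~\cite{GA2012} made it computable by bounding the alphabets of the auxiliary variables, and Anantharam, Gohari and Nair~\cite{AGN2019} sharpened those bounds. Geng, Gohari, Nair and Yu~\cite{GGNY2011,GGNY2014} approached its optimality by comparing one-letter and two-letter sum-rates. Evidence for optimality came from Nair's local tensorization theorem for products with a binary-input component~\cite{Nair2020}. Gohari, Liu and Nair~\cite{GLN2025} then conjectured that the optimizers can be taken to satisfy $I(U;V|W,X)=0$. Liu and Huang~\cite{LH2026} refuted this Markovity conjecture.

Huang, Liu and Liu~\cite{HLL2026} went on to prove that Marton's inner bound is not always tight. Theirs is the closest work to ours, and the only earlier proof that we know of. It starts from a ternary channel, found by computer search, that has a two-letter gain at one fixed input distribution. The one-letter optimum is bounded using the cardinality bounds and interval arithmetic, and the two-letter distribution is given by a numerical table. A gradient-shaping construction then removes the input constraint by enlarging the channel. Their explicit final example has $3\cdot2^{2{,}000{,}000}$ inputs.

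\subsection*{Our Contributions}

We prove the main theorem of \cite{HLL2026} directly, for a channel with four inputs and binary outputs. The proof needs no computer calculation, no cardinality bound and no input constraint. Beyond elementary properties of entropy and expectation, it uses only Theorem~\ref{thm:marton} and Pinsker's inequality.

The input of our channel is a pair of signs. Each receiver sees a very noisy version of its own sign, with a smaller contribution from the other one. A small correlation $\rho$ between the signs therefore helps both receivers by an amount linear in $\rho$, while it costs only $I(U;V)\approx\rho^2/2$. If one correlated pair is sent twice, the benefit is collected twice and the cost is paid once. Repetition also loses some rate, but for suitable parameters the gain is larger than the loss. The main step is to show that no one-letter distribution can match this, and it follows from a short second-moment estimate.

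Section~\ref{sec:tools} defines the channels and states two tools, whose proofs are in the appendices. Section~\ref{sec:main} fixes the parameters and deduces the theorem.

\subsection*{Notation and preliminaries}

Rates are in nats and all random variables take finitely many values. For a distribution $P=P_{WUVX}$, with $(Y,Z)$ generated from $X$ by $T$, write
\begin{equation*}
M_T(P):=\min\{I(W;Y),I(W;Z)\}+I(U;Y|W)+I(V;Z|W)-I(U;V|W),
\qquad M_T:=\sup_P M_T(P).
\end{equation*}
Thus $R_0+R_1+R_2\le M_T$ throughout $\mathcal M(T)$. Two independent uses of $T$ form the channel $T^{\otimes2}$, and $M_{T^{\otimes2}}$ is measured per pair of uses.

We write $\|F\|:=(\E F^2)^{1/2}$. A \emph{sign} is a random variable with values in $\{-1,+1\}$. A sign with mean $m$ has entropy $\log2-d(m)$, where
\begin{equation*}
d(m):=\frac{1+m}2\log(1+m)+\frac{1-m}2\log(1-m)=\sum_{k\ge1}\frac{m^{2k}}{2k(2k-1)}.
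\end{equation*}
The coefficients with $k\ge3$ sum to $\log2-\frac7{12}<\frac18$. Hence, for $|m|\le1$,
\begin{equation}
\frac{m^2}2+\frac{m^4}{12}\;\le\;d(m)\;\le\;\frac{m^2}2+\frac{m^4}{12}+\frac{m^6}8\;\le\;\frac{m^2}2+\frac{m^4}4.
\label{eq:series}
\end{equation}
We use Pinsker's inequality \cite[Lemma 11.6.1]{CoverThomas} in the form
\begin{equation}
(\E_Pf-\E_Qf)^2\le2D(P\|Q)\qquad\text{whenever }|f|\le1.
\label{eq:pinsker}
\end{equation}

\section{Main Techniques}
\label{sec:tools}

Let $0<\beta<\sqrt2-1$ and $0<\eps\le\frac12$. The channel has input $X=(A,B)\in\{-1,+1\}^2$, outputs $Y,Z\in\{-1,+1\}$, and transition probabilities
\begin{equation}
T(y,z|a,b):=\frac{1+\eps y(a+\beta b)}2\cdot\frac{1+\eps z(b+\beta a)}2.
\label{eq:channel}
\end{equation}
In particular, $\E[Y|X]=\eps(A+\beta B)$ and $\E[Z|X]=\eps(B+\beta A)$. The upper limit on $\beta$ says that
\begin{equation*}
\kappa:=2-(1+\beta)^2=1-2\beta-\beta^2>0.
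\end{equation*}

\subsection{Moment bounds for arbitrary auxiliaries}

By \eqref{eq:series}, the one-letter rates are governed by the second and fourth moments of $\E[Y|U]$ and $\E[Z|V]$. The first tool compares these moments with their values when $U=A$ and $V=B$ are independent uniform signs. In that case the parameters $s,t,\mu,\eta$ below vanish, and both bounds are equalities.

\begin{lemma}[Moment bounds]
\label{lem:moments}
Let $(U,V,A,B)$ have any joint distribution in which $A$ and $B$ are signs. Put
\begin{gather*}
F:=\E[A+\beta B|U],\qquad G:=\E[B+\beta A|V],\\
s:=\E\Var(A|U),\qquad t:=\E\Var(B|V),\qquad \mu:=|\E A|+|\E B|,\qquad \eta:=\sqrt{2I(U;V)}.
\end{gather*}
Then
\begin{align}
\E F^2+\E G^2-\tfrac12(\E F)^2-\tfrac12(\E G)^2&\le2(1+\beta\eta)^2-\kappa\bigl(s+t+\tfrac14\mu^2\bigr),
\label{eq:second}\\
\E F^4+\E G^4&\le2+3(s+t+\mu+2\eta).
\label{eq:fourth}
\end{align}
\end{lemma}

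We prove Lemma~\ref{lem:moments} in Appendix~\ref{app:moments}. It rests on the fact that, for a sign, the mean absolute deviation equals the variance.

\subsection{Signed repetition}

The second tool is a two-letter distribution. It sends one correlated pair of signs twice, and multiplies the second copy by the common auxiliary.

\begin{proposition}[Signed repetition]
\label{prop:repetition}
Let $0\le\rho\le1$. Let $U,V$ be uniform signs with $\E[UV]=\rho$, and let $W$ be a uniform sign independent of $(U,V)$. Set
\begin{equation*}
X_1=(U,V),\qquad X_2=(WU,WV).
\end{equation*}
The resulting distribution $P_\rho$ satisfies
\begin{equation}
M_{T^{\otimes2}}(P_\rho)\ge4d\bigl(\eps(1+\beta\rho)\bigr)+\eps^4\beta^4(1-\rho^2)^2-d\bigl(\eps^2(1+\beta^2+2\beta\rho)\bigr)-d(\rho).
\label{eq:repetition}
\end{equation}
\end{proposition}

The calculation is given in Appendix~\ref{app:repetition}.

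\section{Sub-optimality of Marton's Inner Bound}
\label{sec:main}

In this section $T$ is the channel \eqref{eq:channel} with
\begin{equation}
\beta=\frac1{\sqrt6},\qquad0<\eps\le\frac1{50}.
\label{eq:parameters}
\end{equation}
Since $(2\beta)^2=\frac{2400}{3600}<\bigl(\frac{49}{60}\bigr)^2$, we have $\kappa=\frac56-2\beta>\frac1{60}$, so both tools apply.

\subsection{The One-Letter Upper Bound}

We show that
\begin{equation}
M_T\le\eps^2+\tfrac12\eps^4+11\eps^6.
\label{eq:one-letter}
\end{equation}
Fix any $P=P_{WUVX}$, and bound the minimum in $M_T(P)$ by the average of its two arguments. Since $H(Y)\le\log2$,
\begin{align*}
\tfrac12I(W;Y)+I(U;Y|W)&=\tfrac12H(Y)+\tfrac12H(Y|W)-H(Y|U,W)\\
&\le\E\,d\bigl(\E[Y|U,W]\bigr)-\tfrac12\E\,d\bigl(\E[Y|W]\bigr).
\end{align*}
The same holds with $(V,Z)$ in place of $(U,Y)$. Therefore $M_T(P)$ is at most the average over $w$ of
\begin{equation*}
\Phi:=\E\,d(\eps F)+\E\,d(\eps G)-\tfrac12d(\eps\E F)-\tfrac12d(\eps\E G)-\tfrac12\eta^2,
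\end{equation*}
where the expectations and the quantities of Lemma~\ref{lem:moments} are computed under $P_{UVX|W=w}$. It suffices to bound $\Phi$ for an arbitrary distribution of $(U,V,X)$.

Apply the sixth-order upper bound in \eqref{eq:series} to the first two terms of $\Phi$, noting that $F^6,G^6\le(1+\beta)^6<8$. Apply $d(m)\ge m^2/2$ to the next two. Lemma~\ref{lem:moments} then gives
\begin{align*}
\Phi&\le\frac{\eps^2}2\Bigl(2(1+\beta\eta)^2-\kappa\bigl(s+t+\tfrac14\mu^2\bigr)\Bigr)
+\frac{\eps^4}{12}\Bigl(2+3(s+t+\mu+2\eta)\Bigr)+2\eps^6-\frac{\eta^2}2\\
&=\eps^2+\frac{\eps^4}6+2\eps^6
+\Bigl[\Bigl(\frac{\eps^4}4-\frac{\kappa\eps^2}2\Bigr)(s+t)\Bigr]
+\Bigl[\frac{\eps^4}4\mu-\frac{\kappa\eps^2}8\mu^2\Bigr]
+\Bigl[\Bigl(2\beta\eps^2+\frac{\eps^4}2\Bigr)\eta-\Bigl(\frac12-\frac{\eps^2}6\Bigr)\eta^2\Bigr].
\end{align*}
The first bracket is at most $0$, because $\eps^2<2\kappa$. For the other two we use $px-qx^2\le p^2/(4q)$, valid for $q>0$. The second bracket is at most $\eps^6/(8\kappa)<8\eps^6$. The third is at most
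\begin{equation*}
\frac{(2\beta+\frac12\eps^2)^2}{2-\frac23\eps^2}\,\eps^4
\le\frac{\frac23+\eps^2}{2-\frac23\eps^2}\,\eps^4
\le\frac{\eps^4}3+\eps^6.
\end{equation*}
Adding these bounds proves \eqref{eq:one-letter}.

\subsection{The Two-Letter Lower Bound}

Take $\rho=4\beta\eps^2$ in Proposition~\ref{prop:repetition}, so that $\beta\rho=\frac23\eps^2$ and $\rho^2=\frac83\eps^4$. Using \eqref{eq:series}, we bound the four terms of \eqref{eq:repetition} as follows:
\begin{align*}
4d\bigl(\eps+\tfrac23\eps^3\bigr)&\ge2\eps^2+3\eps^4,
&\tfrac1{36}\eps^4(1-\rho^2)^2&\ge\tfrac1{36}\eps^4-\eps^8,\\
d\bigl(\tfrac76\eps^2+\tfrac43\eps^4\bigr)&\le\tfrac{49}{72}\eps^4+\tfrac{14}9\eps^6+2\eps^8,
&d(\rho)&\le\tfrac43\eps^4+2\eps^8.
\end{align*}
Since $3+\frac1{36}-\frac{49}{72}-\frac43=\frac{73}{72}$ and $\frac{14}9+5\eps^2<2$, it follows that
\begin{equation}
M_{T^{\otimes2}}(P_\rho)\ge2\eps^2+\tfrac{73}{72}\eps^4-2\eps^6.
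\label{eq:two-letter}
\end{equation}
Comparing this with \eqref{eq:one-letter} gives the theorem of Huang, Liu and Liu.

\begin{theorem}[Sub-optimality of Marton's inner bound]
\label{thm:main}
The four-input broadcast channel $T$ defined by \eqref{eq:channel} and \eqref{eq:parameters} satisfies
\begin{equation*}
M_{T^{\otimes2}}>2M_T,
\end{equation*}
and Marton's region $\mathcal M(T)$ is a proper subset of its capacity region.
\end{theorem}

\begin{proof}
Let $R:=M_{T^{\otimes2}}(P_\rho)\le M_{T^{\otimes2}}$. By \eqref{eq:one-letter} and \eqref{eq:two-letter}, and since $\eps^2\le\frac1{2500}$,
\begin{equation*}
R-2M_T\ge\frac{\eps^4}{72}-24\eps^6=\frac{\eps^4}{72}\bigl(1-1728\eps^2\bigr)>0.
\end{equation*}
The definition of $R$ gives $R\le I(U,W;Y_1,Y_2)+I(V,W;Z_1,Z_2)$. Hence $R$ can be split as $R_1+R_2$ with $(0,R_1,R_2)\in\mathcal M(T^{\otimes2})$. A code of length $n$ for $T^{\otimes2}$ is a code of length $2n$ for $T$, so Theorem~\ref{thm:marton} shows that $(0,R_1/2,R_2/2)$ is achievable on $T$. Its sum-rate is $R/2>M_T$, so it lies outside $\mathcal M(T)$ and outside the closed convex hull of $\mathcal M(T)$.
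\end{proof}

\begin{remark}[The choice of $\beta$]
For any fixed $\beta\in(0,\sqrt2-1)$ and $\eps\to0$, the same calculations give
\begin{align*}
2M_T&\le2\eps^2+\bigl(\tfrac13+4\beta^2\bigr)\eps^4+O(\eps^6),\\
M_{T^{\otimes2}}&\ge2\eps^2+\bigl(\tfrac13+8\beta^2-\bigl[\tfrac12(1+\beta^2)^2-\beta^4\bigr]\bigr)\eps^4-O(\eps^6).
\end{align*}
Paying for $I(U;V)$ only once raises the net benefit of correlation from $4\beta^2\eps^4$ to $8\beta^2\eps^4$. The term in square brackets is the loss from repetition. The gain exceeds the loss when $\beta^4+6\beta^2>1$. The argument thus works for $(\sqrt{10}-3)^{1/2}<\beta<\sqrt2-1$, roughly $0.403<\beta<0.414$, and $1/\sqrt6$ is a convenient point of this interval.
\end{remark}

\subsection{Numerical Example}

For $\eps=1/50$, the two marginal channels are
\begin{equation*}
\Pr[Y=1|X=(a,b)]=\frac12+\frac{a+b/\sqrt6}{100},\qquad
\Pr[Z=1|X=(a,b)]=\frac12+\frac{b+a/\sqrt6}{100}.
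\end{equation*}
Substituting into \eqref{eq:one-letter} and \eqref{eq:two-letter} gives
\begin{equation*}
2M_T<8.001615\times10^{-4}<8.001620\times10^{-4}<M_{T^{\otimes2}}.
\end{equation*}
This gap is far smaller than the gap of about $1.9\times10^{-6}$ certified in \cite{HLL2026}. We chose the constants to keep the estimates short.

\section{Concluding Remarks}

Marton's inner bound already fails for a symmetric channel with four inputs and binary outputs, and three binary auxiliaries over two letters suffice to exceed it. The improvement comes from sharing one correlated pair between two channel uses. Our two-letter distribution has $(U,V)=X_1$, so it satisfies $I(U;V|W,X_1,X_2)=0$, and the failure of the Markovity conjecture plays no part in the proof. The construction needs two input signs, and it does not settle the question raised in \cite{HLL2026} about binary-input channels.

\section{Acknowledgement and Bibliographic Remarks}

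The existence of a channel with $M_{T^{\otimes2}}>2M_T$ is due to Huang, Liu and Liu~\cite{HLL2026}, whose notation we follow. Their two-letter distribution has a component on which $X_1=X_2$, and this suggested trying repetition. The two-letter test goes back to \cite{GGNY2011}. Replacing the minimum by an average and then conditioning on $W$ is standard~\cite{GGNY2014,AGN2019}, and is also used in \cite{HLL2026}. Symmetrizing the input with a uniform bit placed in an auxiliary variable is a familiar device; see, for example, \cite{NairElGamal2007}. Series expansions for very noisy channels are classical~\cite{Gallager1968}, and their quadratic terms were applied to broadcast channels in \cite{BoradeZheng2008,HuangZheng2012}. To our knowledge, the example \eqref{eq:channel}, Lemma~\ref{lem:moments} and the fourth-order comparison are new.

\appendices

\section{Proof of Lemma~\ref{lem:moments}}
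\label{app:moments}

\begin{proof}
Let $\hat A:=\E[A|U]$ and $\hat B:=\E[B|V]$. Both lie in $[-1,1]$, with $\E\hat A^2=1-s$ and $\E\hat B^2=1-t$. Since $B$ is a sign, $|B-\hat B|=1-B\hat B$, and hence
\begin{equation}
\E|B-\hat B|=1-\E\hat B^2=t=\E(B-\hat B)^2.
\label{eq:sign}
\end{equation}
Let $\Delta:=\E[\hat B|U]-\E\hat B$. As $\hat B$ is a function of $V$, \eqref{eq:pinsker} gives $\Delta^2\le2D(P_{V|U=u}\|P_V)$ on the event $U=u$. Averaging over $u$ shows that $\|\Delta\|\le\eta$. Because $\E\hat B=\E B$, we have
\begin{equation}
\E[B|U]=\E B+\E[B-\hat B|U]+\Delta.
\label{eq:split}
\end{equation}

\emph{Second moments.} By \eqref{eq:split},
\begin{equation*}
F-\beta\E B=F_0+\beta\Delta,\qquad\text{where }F_0:=\E\bigl[\hat A+\beta(B-\hat B)\,\big|\,U\bigr].
\end{equation*}
The left side has mean $\E A$, so the triangle inequality gives
\begin{equation}
\Var F+(\E A)^2=\|F-\beta\E B\|^2\le(\|F_0\|+\beta\eta)^2.
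\label{eq:triangle}
\end{equation}
By Jensen's inequality, $|\hat A|\le1$ and \eqref{eq:sign},
\begin{equation*}
\|F_0\|^2\le\E\hat A^2+2\beta\,\E|B-\hat B|+\beta^2\,\E(B-\hat B)^2=1-s+(1-\kappa)t.
\end{equation*}
Exchanging $(U,A)$ with $(V,B)$ gives a variable $G_0$ such that
\begin{equation}
\Var G+(\E B)^2\le(\|G_0\|+\beta\eta)^2
\label{eq:triangle2}
\end{equation}
and $\|G_0\|^2\le1-t+(1-\kappa)s$. Thus $\|F_0\|^2+\|G_0\|^2\le2-\kappa(s+t)$, and in particular $\|F_0\|+\|G_0\|\le2$. Summing \eqref{eq:triangle} and \eqref{eq:triangle2}, we obtain
\begin{equation}
\Var F+\Var G+(\E A)^2+(\E B)^2\le2(1+\beta\eta)^2-\kappa(s+t).
\label{eq:variances}
\end{equation}
Next, $\E F=\E A+\beta\E B$ and $\E G=\E B+\beta\E A$. Using $(1+\beta)^2=2-\kappa$ and $(\E A)^2+(\E B)^2\ge\mu^2/2$, we get
\begin{equation}
\tfrac12(\E F)^2+\tfrac12(\E G)^2\le\tfrac12(1+\beta)^2\bigl((\E A)^2+(\E B)^2\bigr)\le(\E A)^2+(\E B)^2-\tfrac14\kappa\mu^2.
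\label{eq:means}
\end{equation}
The sum of \eqref{eq:variances} and \eqref{eq:means} is \eqref{eq:second}.

\emph{Fourth moments.} Since $(1+\beta)^4<4$, convexity gives $(1+\beta x)^4\le1+3x$ for $0\le x\le1$. Also $|F|\le1+\beta\,|\E[B|U]|$. By \eqref{eq:split}, \eqref{eq:sign} and $\E|\Delta|\le\|\Delta\|\le\eta$,
\begin{equation*}
\E F^4\le1+3\,\E\bigl|\E[B|U]\bigr|\le1+3\bigl(|\E B|+t+\eta\bigr).
\end{equation*}
Symmetrically, $\E G^4\le1+3(|\E A|+s+\eta)$. The sum of these two bounds is \eqref{eq:fourth}.
\end{proof}

\section{Proof of Proposition~\ref{prop:repetition}}
\label{app:repetition}

\begin{proof}
The construction is symmetric under exchanging $(U,Y_1,Y_2)$ with $(V,Z_1,Z_2)$, and $I(U;V|W)=d(\rho)$. By the chain rule,
\begin{equation}
M_{T^{\otimes2}}(P_\rho)=2I(U,W;Y_1,Y_2)-I(W;Y_1,Y_2)-d(\rho).
\label{eq:value}
\end{equation}
Put $S:=U+\beta V$. Given $(U,V,W)$, the signs $Y_1$ and $Y_2$ are independent, with means $\eps S$ and $\eps WS$. Moreover,
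\begin{equation*}
\E S=0,\qquad\E S^2=1+\beta^2+2\beta\rho,\qquad\E[S|U]=(1+\beta\rho)U,\qquad\Var(S|U)=\beta^2(1-\rho^2).
\end{equation*}
Averaging over $(U,V)$ gives $P(y_1,y_2|w)=\frac14\bigl(1+wy_1y_2\,\eps^2\,\E S^2\bigr)$. Hence $(Y_1,Y_2)$ is uniform on $\{-1,+1\}^2$, and
\begin{equation}
I(W;Y_1,Y_2)=d\bigl(\eps^2(1+\beta^2+2\beta\rho)\bigr).
\label{eq:IW}
\end{equation}
Given $(U,W)$, each $Y_i$ has mean $\pm\eps(1+\beta\rho)$, and the covariance of $Y_1$ and $Y_2$ is $W\eps^2\beta^2(1-\rho^2)$. Apply \eqref{eq:pinsker} with $f=y_1y_2$ to the conditional law of $(Y_1,Y_2)$ and the product of its marginals. This gives $I(Y_1;Y_2|U,W)\ge\frac12\eps^4\beta^4(1-\rho^2)^2$. Therefore
\begin{align}
I(U,W;Y_1,Y_2)&=2\log2-H(Y_1|U,W)-H(Y_2|U,W)+I(Y_1;Y_2|U,W)\nonumber\\
&\ge2d\bigl(\eps(1+\beta\rho)\bigr)+\tfrac12\eps^4\beta^4(1-\rho^2)^2.
\label{eq:IUW}
\end{align}
Substituting \eqref{eq:IW} and \eqref{eq:IUW} into \eqref{eq:value} proves \eqref{eq:repetition}.
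\end{proof}

\end{document}
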